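\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\t{\tau}
\def\k{\kappa}
\def\l{\lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\def\hW{\hat W}
\newcommand{\bG}{\mathbf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\aff}{\mathrm{aff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Stabilization of Demazure powers]{Generic Newton points and the stabilization of Demazure powers}
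\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties, Demazure product, straight elements}
\subjclass[2020]{20G25, 11G25, 20F55}

\begin{abstract}
We remove the limit from He's dimension formula for affine Deligne-Lusztig varieties associated with generic Newton points. Two consecutive Demazure powers, with an exponent depending only on the type of the group, determine the dimension and a straight representative of the generic $\s$-conjugacy class. We find the optimal exponent for the classical Dynkin diagrams and for $G_2$, and explicit exponents in the remaining types.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bG$ be a connected reductive group over a non-archimedean local field $F$. Write $\breve F$ for the completed maximal unramified extension, $\s$ for its Frobenius, $\breve\CI\subset\bG(\breve F)$ for a $\s$-stable Iwahori subgroup and $\tW$ for the Iwahori-Weyl group. To $w\in\tW$ and $b\in\bG(\breve F)$ one attaches the affine Deligne-Lusztig variety
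$$X_w(b)=\{g\breve\CI\in\bG(\breve F)/\breve\CI;\ g\i b\s(g)\in\breve\CI w\breve\CI\}.$$
Let $[b_w]$ be the generic $\s$-conjugacy class of $\breve\CI w\breve\CI$. Let $\ast$ be the Demazure product and $w^{\ast_\s,n}=w\ast\s(w)\ast\cdots\ast\s^{n-1}(w)$. He \cite[Theorem 0.1]{He} proved that
$$\dim X_w(b_w)=\ell(w)-\lim_{n\to\infty}\frac{\ell(w^{\ast_\s,n})}{n}.$$
The error term in his proof comes from an unspecified conjugating element, so the proof does not tell how many powers are needed. We show that a bounded number suffices.

Suppose that the affine Weyl group $W_\aff\subset\tW$ is irreducible. The \emph{type} of $\bG$ is the type of its affine Coxeter diagram, with a superscript for the order of the linear part of $\s$ modulo the finite Weyl group. Define $N$ and $N_0$ as follows.
$$\begin{array}{c|ccccccc|cccc}
 & A_r & {}^2A_r & B_r & C_r & D_r,{}^2D_r & {}^3D_4 & G_2 & F_4 & E_6,{}^2E_6 & E_7 & E_8\\ \hline
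N & r & 2\lfloor r/2\rfloor+1 & r & r & r & 6 & 3 & 14 & 16 & 27 & 64\\
N_0 & r & 2\lfloor r/2\rfloor+1 & r & r & r & 6 & 3 & 6 & 9 & 9 & 15
\end{array}$$
In general, a $\s$-orbit of $d$ components of $W_\aff$ contributes $d$ times the entry for one component with the automorphism $\s^d$, and we take the maximum over the orbits.

\begin{theorem}\label{main}
Let $w\in\tW$ and $n\ge N$. Then
\begin{equation}\label{eq:main}
\dim X_w(b_w)=\ell(w)+\ell(w^{\ast_\s,n})-\ell(w^{\ast_\s,n+1}).
\end{equation}
The element $\s^{-n}\bigl((w^{\ast_\s,n})\i\,w^{\ast_\s,n+1}\bigr)$ is independent of $n\ge N$, is $\s$-straight, and represents $[b_w]$.
\end{theorem}

\begin{theorem}\label{sharp}
In every column of the table there are $\bG$ and $w$ for which \eqref{eq:main} fails at $n=N_0-1$. If the Newton point of $b_w$ is regular or central, then Theorem \ref{main} holds with $N_0$ in place of $N$.
\end{theorem}

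So $N$ is optimal in the first seven columns. For $GL_m$, for instance, the $(m-1)$-st and $m$-th Demazure powers give the answer for every $w$, and no earlier consecutive pair does. We do not determine the optimal exponent for $F_4,E_6,E_7,E_8$, where it lies between $N_0$ and $N$; we expect it to be $N_0$. In the two shared columns, our examples are outer forms.

The class $[b_w]$ was described through the Bruhat order by Viehmann \cite{Vi}. Formulas in terms of the quantum Bruhat graph were given by Mili\'cevi\'c \cite{Mi} for superregular $w$, by He and Nie \cite{HN2} in the shrunken Weyl chambers, and by Schremmer \cite{Sc1,Sc2} in general. These formulas are of a different kind from \eqref{eq:main}. Two earlier results concern the stabilization itself. He and Nie \cite[\S3]{HN1} computed the $n$-th Demazure power of certain minimal length elements for $n\gg0$. Fomin and Zelevinsky \cite{FZ} found the optimal exponent for finite Weyl groups, extending the Gantmacher-Krein theorem on oscillatory matrices. Theorem \ref{main} is an affine version of their result, which we use. Our proof also borrows folded galleries \cite{GL}, the order on level zero weights \cite{Li} and the level zero action of the $0$-Hecke monoid \cite{HST,Sc2}.

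Let us sketch the argument when $\bG$ is split. Repeat a word for $w$ indefinitely and form Demazure products from the left. A letter discarded in one copy is discarded in all later copies. The letters that are never discarded spell a straight element $x$, which represents $[b_w]$. The other letters are folds of a periodic gallery, and we must bound how long such a fold stays in use.

The folds transversal to the Newton vector of $x$ are controlled by two integer-valued quantities that drop in every period. For the first, a stall would let a weight travel faster than the Newton point allows. For the second, a stall gives incompatible estimates for $w$ and $w\i$. The remaining folds generate a finite Weyl group, where \cite{FZ} applies. To reach the optimal constant we show that the two stages overlap in the extreme cases.

\section{Preliminary}

\subsection{The generic class}\label{sec:generic}
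Recall that $x\in\tW$ is $\s$-straight if $x\s(x)\cdots\s^{n-1}(x)$ has length $n\ell(x)$ for all $n$. Consider the straight $\s$-conjugacy classes of $\tW$ having a minimal length element $\le w$, ordered by comparing minimal length elements in the Bruhat order. By \cite[Proposition 2.3 and Lemma 3.1]{He}, there is a largest one $\CO_w$, it corresponds to $[b_w]$, and $\dim X_w(b_w)=\ell(w)-\ell(\CO_w)$. Hence:

(a) \emph{If $x$ has maximal length among the $\s$-straight elements $\le w$, then $x$ represents $[b_w]$ and $\dim X_w(b_w)=\ell(w)-\ell(x)$.}

\subsection{Notations}
Let $W$ be an affine Weyl group acting on a Euclidean affine space with translation space $V$. Let $\fa$ be the base alcove and $W_0\subset GL(V)$ the finite Weyl group. Let $\hW$ be the group of isometries permuting the walls. Its elements are the $u\t$ with $u\in W$ and $\t\fa=\fa$. The length, the Bruhat order and $\ast$ extend to $\hW$ as usual, with $\ell(\t)=0$. The products of the subwords of any word with Demazure product $u$ are exactly the elements $\le u$. The group $\hW$ acts on $V$ through linear parts, and the type of an element is defined as in the introduction.

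A \emph{root} is an affine function with unit gradient that vanishes on a wall, and $r_\a$ is the reflection in the root $\a$. Inside the inner product $\<\,,\>$ of $V$, an affine function stands for its gradient.

\subsection{Folding operators}\label{sec:fold}
Let $\preceq$ be the order on affine functions generated by $r_\a h\preceq h$ for roots $\a$ positive on $\fa$ with $\<h,\a\>\ge0$. If $h'\preceq h$, then $h'\le h$ on $\bar\fa$. For a simple reflection $s$, let $s\star h$ be the smaller of $h$ and $sh$. Put $\t\star h=\t h$ if $\ell(\t)=0$.

\begin{lemma}\label{lem:star}
These operators define an order-preserving action of $(\hW,\ast)$, and $u\star h$ is the least element of $\{u'h;\ u'\le u\}$. If $\<h,\a\>\ge0$ for all roots $\a$ positive on $\fa$ and negative on $u\i\fa$, then $u\star h=uh$.
\end{lemma}

\begin{proof}
Let $h'=r_\a h\preceq h$. If $r_\a=s$, then $s\star h'=s\star h$. Otherwise $sh'\preceq sh$, so $s\star h'$ lies below both $h$ and $sh$. Thus $s\star$ preserves the order. By induction, the composite along a word gives the least image of $h$ under a subword. For the last statement, apply the letters of a reduced word one at a time.
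\end{proof}

Similarly, in a finite Weyl group the operators $v\mapsto\min\{v,sv\}$ preserve the Bruhat order, and a word with Demazure product the longest element $w_0$ sends every $v$ to $1$.

\subsection{Finite Weyl groups}
For a finite root system with a diagram automorphism $\theta$, define $N_0$ by the table and the rule for orbits of components in the introduction.

\begin{lemma}\label{lem:finite}
If the support of $c$ meets every $\theta$-orbit of simple reflections, then $c\ast\theta(c)\ast\cdots\ast\theta^{N_0-1}(c)=w_0$.
\end{lemma}

\begin{proof}
Grouping $d$ consecutive factors reduces us to the irreducible case. By monotonicity we may assume that $c$ is a twisted Coxeter element. For $\theta=1$ the statement is contained in \cite[Theorems 3.4 and 3.5]{FZ}. For $\theta\ne1$, the eigenvalues of $c\theta$ given in \cite[\S7]{Sp} show that $(c\theta)^{N_0}=-1$. So the ordinary product is already $w_0$.
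\end{proof}

\section{The periodic gallery}

\subsection{Crossings and folds}\label{sec:cross}
Let $w=(s_1\ast\cdots\ast s_l)\t\in\hW$, where the word need not be reduced, and let $w_n$ be the $n$-th Demazure power of $w$. Put $s_{j+l}=\t s_j\t\i$ and $D_j=s_1\ast\cdots\ast s_j$, so that $w_n=D_{nl}\t^n$. The \emph{$n$-th period} is the range $(n-1)l<j\le nl$.

Call $j$ \emph{used} if $D_j\ne D_{j-1}$. Since $D_{j+l}=D_l\ast\t D_j\t\i$, if $j+l$ is used then so is $j$. Call $j$ a \emph{crossing} if $j+nl$ is used for all $n\ge0$, and a \emph{fold} otherwise. A used fold is called \emph{active}. There are finitely many active folds.

The number of used indices in the $(n+1)$-st period is $\ell(w_{n+1})-\ell(w_n)$, so this sequence is non-increasing. Let $n(w)$ be the index from which it is constant. It is the least $n$ such that no $j>nl$ is active. These definitions also make sense for finite Weyl groups. Our goal is the following.

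\begin{theorem}\label{thm:comb}
For every $w\in\hW$ we have $n(w)\le N$.
\end{theorem}

Replacing $w$ by $w_d$, with the word $s_1,\dots,s_{dl}$, does not change the crossings or the active folds. In particular $n(w)\le d\cdot n(w_d)$. So it suffices to treat irreducible $W$.

Let $E_j$ be the ordered product of the $s_i$ over the crossings $i\le j$, and put $x=E_l\t$. For $n\ge n(w)$ we have $w_{n+k}=w_nx^k$, and each letter of $x^k$ increases the length. Thus $x\le w$, the words $E_j$ are reduced, and $x$ is straight. Let $\nu\in V$ be its Newton vector, so that some power $x^m$ is the translation by $m\nu$. The \emph{slope} of an affine function $f$ is $\<f,\nu\>$. Set
$$C_j=E_j\fa,\qquad \g_j=E_j\a_{s_j},\qquad r_j=r_{\g_j},\qquad Z_j=D_jE_j\i,\qquad A_j=Z_j\i\fa,$$
where $\a_s$ is the simple root of $s$. The following facts are immediate.
\begin{itemize}
\item $\g_j$ is a simple root of the alcove $C_j$, and $C_{j+l}=xC_j$, $\g_{j+l}=x\g_j$.
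\item $C_j=r_jC_{j-1}$ at a crossing, and $C_j=C_{j-1}$ at a fold.
\item $Z_j=Z_{j-1}r_j$ if $j$ is active, and $Z_j=Z_{j-1}$ otherwise.
\item $\g_j$ is negative on $A_j$ for every $j$. It is positive on $A_{j-1}$ if $j$ is active.
\end{itemize}
Let $z$ be the eventual value of $Z_j$ and put $v_j=Z_j\i z$. Then $v_j$ is the product of the $r_i$ over the active $i>j$. Note that $Z_{nl}=w_nx^{-n}$.

For large $k$, the root $\g_{j+kml}=\g_j-km\<\g_j,\nu\>$ is negative on $z\i\fa$. So every $\g_j$ has slope $\ge0$. At a crossing the slope is positive, because the gallery $(C_j)$ crosses no wall twice. Hence all $C_j$ lie in one chamber $C^\nu$ of the roots of slope $0$. Let $K$ be the set of the $\g_j$ of slope $0$. It is an $x$-stable set of simple roots of $C^\nu$, all negative on $z\i\fa$. So $K$ is a basis of a finite root system.

\subsection{A cone of directions}
Let $\Lambda=\{\l\in V;\ \<\g_j,\l\>\ge0\text{ for all }j\}$. This cone is $x$-stable. It contains the \emph{closed facet} of $\nu$, that is, the intersection of the closed Weyl chambers containing $\nu$.

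\begin{lemma}\label{lem:cone}
Let $\l\in\Lambda$.

(1) If a root $\a$ is negative on $A_j$ and positive on $C_j$, then $\<\a,\l\>\ge0$.

(2) We have $\<\g_j,v_j\l\>\ge0$ for all $j$.

(3) Replacing $w$ by $w\i$ replaces $x,z,\nu,\Lambda$ by $zx\i z\i,\ z\i,\ -z\nu,\ -z\Lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the set of roots in (1). It contains $\g_j$. The set $Z_j\Gamma_j$ consists of the roots negative on $\fa$ and positive on $D_j\fa$, so it increases with $j$.

(1) We use induction on $j$. At a crossing, $\Gamma_j=\Gamma_{j-1}\cup\{\g_j\}$. At an active fold, $\Gamma_j=r_j\Gamma_{j-1}\cup\{\g_j\}$. Let $\a\in\Gamma_{j-1}$ and $r_j\a=\a+c\g_j$. If $c\ge0$, we are done. If $c<0$, then $r_j\a$ is negative on $A_{j-1}$ and positive on $C_j=C_{j-1}$, so it lies in $\Gamma_{j-1}$.

(2) For large $i$ we have $Z_j\g_j\in z\Gamma_i$. Apply (1) to $v_j\i\g_j$.

(3) The first three assertions follow from $w_n=zx^n$ for large $n$. Let $\g'_j$ and $\Lambda'$ be the roots and the cone for $w\i$. For large $j$ and larger $n$, the root $\g'_j$ is negative on $z\fa$ and positive on $zx^{-n}z\i\fa$. So $-x^nz\i\g'_j\in\Gamma_{nl}$, and (1) gives $-z\Lambda\subset\Lambda'$. Equality follows by symmetry.
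\end{proof}

By (2), $v_j\l-v_{j-1}\l$ is a non-negative multiple of the gradient of $\g_j$. Hence
\begin{equation}\label{eq:mono}
\text{for $\l,\mu\in\Lambda$, the sequence $\<\mu,v_j\l\>$ is non-decreasing in $j$.}
\end{equation}
We say that $\l\in\Lambda$ \emph{settles by time $t$} if $v_{tl}\l=\l$. Then $v_j\l=\l$ for all $j\ge tl$ by \eqref{eq:mono}, so $\g_j\perp\l$ for every active $j>tl$.

\subsection{Subsystems}
Let $\Phi'$ be an $x$-stable set of roots that is stable under its own reflections. We say that $\Phi'$ is \emph{isolated at time $t$} if, for every active $j>tl$, either $\g_j\in\Phi'$ or $\g_j\perp\Phi'$. We say that it is \emph{finished by time $t$} if no active $j>tl$ has $\g_j\in\Phi'$. We apply the same words to an $x$-stable subset $J\subset K$, meaning the system it generates, and write $N_0(J)$ for the constant $N_0$ of $(J,x)$.

\begin{lemma}\label{lem:sub}
Let $W'$ be the reflection group of $\Phi'$ and $\t'$ the diagram automorphism induced by $x$. There is $w'\in W'\t'$ such that, if $\Phi'$ is isolated at time $t$, then it is finished by time $t+n(w')$. If $\Phi'$ is generated by an $x$-stable $J\subset K$, then $n(w')\le N_0(J)$.
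\end{lemma}

\begin{proof}
Let $u_j\in W'$ be the relative position of the $\Phi'$-chambers containing $A_j$ and $C_j$. If $\g_j\in\Phi'$, it is a simple root of the latter chamber; let $s'_j$ be its type. These letters are periodic up to $\t'$. Let $w'$ be their Demazure product over the first period, times $\t'$.

Let $j>tl$. If $\g_j\notin\Phi'$, then $u_j=u_{j-1}$ by isolation. If $\g_j\in\Phi'$, then $u_j=u_{j-1}\ast s'_j$, and $j$ is used exactly when $u_j\ne u_{j-1}$. So $u_j=u_{tl}\ast u'_j$, where $u'_j$ is the Demazure product of the $s'_i$ with $tl<i\le j$. An index used for $(u_j)$ is used for $(u'_j)$. Since $\ell(u_j)\ge\ell(u'_j)$, the converse has only finitely many exceptions. If $j>(t+n(w'))l$ is used for $(u'_j)$, then so are all $j+kl$, and hence $j$ is a crossing. The last statement follows from Lemma \ref{lem:finite}.
\end{proof}

In particular, $n(w)\le N_0(K)$ if $\nu=0$. There is a second case in which Lemma \ref{lem:finite} applies directly.

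\begin{proposition}\label{prop:basis}
Suppose that the gradients of $K$ form a basis of the system of all root directions orthogonal to $\nu$. Then $n(w)\le N_0$. In particular this holds if $\nu$ is regular.
\end{proposition}

\begin{proof}
Consider the Weyl chamber whose closure contains $\nu$ and on which the gradients of $K$ are positive. It is $x$-stable and contained in $\Lambda$. Each of its simple roots is the gradient of some $\g_j$. For those of positive slope, this is because the gallery goes to infinity in the direction $\nu$. By periodicity, every period contains a member of every $x$-orbit of simple roots.

Write bars for linear parts, and use the Bruhat order on $W_0$ defined by this chamber. Lemma \ref{lem:cone}(2) for a regular $\l$ gives $\bar v_j=\min\{\bar v_{j-1},\bar r_j\bar v_{j-1}\}$ for all $j$, including the crossings. The non-simple reflections can only lower $\bar v_j$. So $\bar v_j=1$ for $j\ge N_0l$, by \S\ref{sec:fold} and Lemma \ref{lem:finite}. An active fold changes $\bar v_j$, so none occurs later.
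\end{proof}

\section{Two decreasing quantities}

\subsection{Via level zero weights}
The first quantity is available in all types.

\begin{proposition}\label{prop:psi}
Let $\l,\mu\in\Lambda$ be fixed by $x$. Suppose that $\mu$ lies in the closed facet of $\nu$, and that $\l$ and $\nu$ lie in a common closed Weyl chamber. Then $\Psi(n)=\<\mu,\l-v_{nl}\l\>$ decreases strictly until it reaches $0$.
\end{proposition}

We mostly take $\l=\mu$ in the closed facet. Then $\Psi(n)=0$ means that $\l$ settles by time $n$.

\begin{proof}
By \eqref{eq:mono}, $\Psi$ is non-increasing and non-negative. Suppose that $\Psi(n+1)=\Psi(n)$. Choose affine functions $f,g$ with gradients $\mu,\l$. Put $h_j=Z_jf+zg$, $h=h_{nl}$, $h'=h_{(n+1)l}$ and $c=\<\l+\mu,\nu\>$.

(a) \emph{We have $h'\preceq h$.}

Let $j$ be active in the $(n+1)$-st period. Since $\<\mu,v_j\l\>=\<\mu,v_{j-1}\l\>$, the root $\g_j$ is orthogonal to $\mu$ or to $v_{j-1}\l$. In the first case $h_j=h_{j-1}$. In the second case the root $\a=Z_{j-1}\g_j$, which is positive on $\fa$, is orthogonal to $zg$. So $h_j=r_\a h_{j-1}$ and $\<h_{j-1},\a\>=\<\mu,\g_j\>\ge0$. This proves (a).

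(b) \emph{We have $w\star h=h'-c$.}

Lemmas \ref{lem:star} and \ref{lem:cone}(1) give $w_k\star f=w_kf=Z_{kl}f-k\<\mu,\nu\>$ for all $k$, and likewise for $g$. Therefore
$$w\star Z_{nl}f=Z_{(n+1)l}f-\<\mu,\nu\>,\qquad w\star zg=zg-\<\l,\nu\>.$$
By assumption, $w\star$ preserves the inner product of $Z_{nl}f$ and $zg$. An operator $s\star$ strictly increases the inner product of two functions whose pairings with $\a_s$ have strictly opposite signs. On any other pair it acts by a single element of $\{1,s\}$, and it acts on their sum by the same element. So only the second case occurs along our word, and (b) follows.

By (a), (b) and Lemma \ref{lem:star}, $w_k\star h\preceq h-kc$ for all $k$. Let $o$ be a special vertex of $\fa$. We obtain $u\le w_k\i$ with $h(uo)\le h(o)-kc$.

Now $uo-o$ lies in the convex hull of $W_0(w_k\i o-o)$. Indeed, if $r_\a u'<u'$, then $r_\a u'o$ lies between $u'o$ and its reflection in the parallel wall through $o$. Since $w_k\i o-o=-k\nu+O(1)$, some $\nu'\in W_0\nu$ satisfies
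$$\<\mu,\nu'\>+\<v_{nl}\l,\nu'\>\ge\<\mu,\nu\>+\<\l,\nu\>.$$
As $\l,\mu,\nu$ lie in one closed chamber, neither term on the left exceeds its counterpart on the right. So both are equal. The first equality gives $\nu'=u_1\nu$ with $u_1\in W_0$ fixing $\mu$. The second gives $u_1\i v_{nl}\l=u_2\l$ with $u_2\in W_0$ fixing $\nu$, and hence fixing $\mu$. Thus $\<\mu,v_{nl}\l\>=\<\mu,\l\>$.
\end{proof}

\subsection{Via strands}\label{sec:strands}
The second quantity is special to the classical types.

In types $B_r$ $(r\ge3)$, $C_r$ $(r\ge2)$ and $D_r,{}^2D_r$ $(r\ge4)$ we use coordinates $e_1,\dots,e_r$. The walls are $e_i\pm e_j\in\BZ$, together with $e_i\in\BZ$ in type $B$ and $2e_i\in\BZ$ in type $C$. The linear part of $w$ is a signed permutation. Let $\CE=\{\pm e_i+k;\ k\in\BZ\}$. Then $w\CE=\CE+\k$ with $\k\in\{0,\frac12\}$, and $\k=0$ in type $B$. In type $A_r$ we use coordinates $e_1,\dots,e_{r+1}$ with sum $0$. There we assume in this subsection that $w\in W$, and we put $\CE=\{e_i+k\}$ and $\k=0$.

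We call the elements of $\CE$ \emph{strands}. They are permuted by $W$, by $x\cdot a=xa-\k$ and by $w_n\cdot a=w_na-n\k$. For $w\i$ we use $-\k$ in place of $\k$. The difference of two strands is a multiple of a root unless their gradients are equal or opposite. The non-trivial orbits of $r_j$ on $\CE$ are the pairs $(a,a')$ with $a-a'\in\BR_{>0}\g_j$, which we call \emph{$j$-pairs}.

Let $P=\{a\in\CE;\ \<a,\l\>\le c\}$ be non-empty, where $\l\in\Lambda$ is fixed by $x$. Let $p$ be the largest slope in $P$, and $P_{\max}$ the set of strands of slope $p$ in $P$. A \emph{cut} of $P$ is a non-empty proper subset $L\subset P_{\max}$ such that, for all $a\in P_{\max}\setminus L$ and $b\in L$, the function $a-b$ is positive on $C^\nu$ and is not a multiple of an element of $K$. We call $P$ \emph{slow for $w$} if $p\le0$ and $P$ has a cut.

If $p<0$, or if $p=0$ in type $C$, then $P$ is slow. Indeed, $P_{\max}$ is then totally ordered on $C^\nu$. Its consecutive differences cannot all be positive multiples of elements of $K$, since some of them add up to $1$ while $K$ is negative on $z\i\fa$.

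\begin{proposition}\label{prop:strand}
Let $P$ be slow for $w$ and $Q$ be slow for $w\i$, with largest slopes $p$ and $q$ respectively. Assume $p+q<0$. Let
$$h(n)=\sharp\{a\in P;\ w_n\cdot a\in Q\}/\BZ=\sharp(P\cap v_{nl}z\i Q)/\BZ.$$

(1) The sequence $h(n)$ decreases strictly until it reaches $0$, and then stays $0$.

(2) If an integer $k$ satisfies $n(\k+p)<k<n(\k-q)$, then $h(n)=0$.
\end{proposition}

\begin{proof}
The cuts of $P$ form an increasing chain $(L_i)_{i\in\BZ}$, with $L_i+1=L_{i+d}$ for some $d\ge1$. Let $\xi_j$ be the barycenter of $C_j$. For $a\in\CE$ put
$$\b_j(a)=\tfrac1d\max\{i;\ a(\xi_j)>b(\xi_j)\text{ for all }b\in L_i\}.$$
This is a non-decreasing function of $a(\xi_j)$, and $\b_j(a+1)=\b_j(a)+1$. The element $x$ shifts the chain of cuts. Computing the shift from a power of $x$ that is a translation, we get
\begin{equation}\label{eq:shift}
\b_{j+l}(x\cdot a)=\b_j(a)-(\k+p).
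\end{equation}
Let $\b'_0$ be the function $\b_0$ attached to $Q$ and $w\i$. Two strands of $P$ with different slopes differ by a multiple of a root, since both slopes are $\le0$.

(a) \emph{If $j$ is a crossing and $a\in P$, then $\b_j(a)\le\b_{j-1}(a)$.}

If $a\in P_{\max}$, then $\b_j(a)$ is independent of $j$. Otherwise $a-b$ is a multiple of a root and has negative slope, for each $b\in P_{\max}$. Such a function cannot pass from negative to positive along the gallery.

(b) \emph{If $(a,a')$ is a $j$-pair with $a\in P$, then $a'\in P$ and $\b_j(a)=\b_j(a')$.}

We have $a'\in P$ because $\l\in\Lambda$. If $\b_j(a)>\b_j(a')$, there are a cut $L$ and $b\in L$ such that, at $\xi_j$, the strand $a$ exceeds all of $L$ and $b\ge a'$. If $a'\in P_{\max}$, then $a\in P_{\max}\setminus L$, $a'\in L$ and $\g_j\in K$, contrary to the definition of a cut. If $a'\notin P_{\max}$, then $a-b$ and $b-a'$ are both positive on $C_j$. Their sum vanishes on a wall of $C_j$, so both are multiples of $\g_j$. Then $b=r_ja'=a$, which is absurd. This proves (b).

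Call $Z_ja$ the \emph{label} of $a$ at step $j$. An active fold $j$ exchanges the labels of each $j$-pair $(a,a')$, and $a'$ receives the one that is larger at $\xi_0$. No other step changes the labels.

By (a), (b) and induction, $\b_j(a)\le\b_0(Z_ja)$ for $a\in P$. With \eqref{eq:shift} this gives $\b_0(a)-n(\k+p)\le\b_0(w_n\cdot a)$. Under the hypothesis of (2) we get $w_n\cdot a>a-k$ at $\xi_0$. If $w_n\cdot a\in Q$, the same argument for $w\i$ gives $a>w_n\cdot a+k$ at $\xi_0$. This contradiction proves (2).

Call $a$ \emph{occupied} at step $j$ if $Z_ja\in Q$. By Lemma \ref{lem:cone}(3), this is a condition $\<a,v_j\mu\>\ge c'$ with $\mu\in\Lambda$. So by Lemma \ref{lem:cone}(2), if $(a,a')$ is a $j$-pair and $a'$ is occupied at step $j$, then so is $a$. Let $\Sigma_j$ be the sum of $\b_j(a)-\b'_0(Z_ja)$ over the occupied $a\in P$ modulo $\BZ$.

(c) \emph{The number of terms of $\Sigma_j$ never increases. If it is unchanged at step $j$, then $\Sigma_j\le\Sigma_{j-1}$.}

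At a crossing this follows from (a). Let $j$ be active and $(a,a')$ a $j$-pair. If $a\in P$, the contribution of the pair is unchanged by (b). Suppose that only $a'$ lies in $P$. If $a'$ is occupied at step $j$, then so is $a$, and hence $a'$ was occupied at step $j-1$. Its label has increased, so its term has not increased. This proves (c).

Hence $h(n+1)\le h(n)$. Suppose that both equal $h$. Let $\Sigma(n)$ be the sum of $\b_0(a)-\b'_0(w_n\cdot a)$ over the $a\in P$ with $w_n\cdot a\in Q$, modulo $\BZ$. By (c) and \eqref{eq:shift},
$$\Sigma(n+1)-\Sigma(n)\le(\k+p)h.$$
The corresponding sum for $(w\i,Q,P)$ is $-\Sigma(n)$, so $\Sigma(n)-\Sigma(n+1)\le(-\k+q)h$. Adding gives $0\le(p+q)h$. Thus $h=0$.
\end{proof}

\section{The classical types}

We prove Theorem \ref{thm:comb} in the coordinates of \S\ref{sec:strands}. After permuting them, and changing signs in types $B,C,D$, we may assume $\nu_1\ge\nu_2\ge\cdots$. In types $B,C,D$ we may also assume $\nu_r\ge0$, and we put $\nu_{r+1}=0$. Let $\varpi_i=e_1+\cdots+e_i$. A \emph{block} is a maximal set of coordinates of equal slope. A \emph{break} is the last index $i$ of a block of positive slope; then $\varpi_i$ lies in the closed facet of $\nu$. The block of slope $0$ is the \emph{middle block}. Each element of $K$ involves only one block, and $K_0$ denotes the part of $K$ in the middle block.

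Let $J\subset K$ be $x$-stable. An orbit of components contributes at most its rank to $N_0(J)$, unless it consists of $d$ components of type ${}^2A_{2i}$. In that case it contributes $d(2i+1)$, and the components involve disjoint sets of $2i+1$ coordinates. Hence
\begin{equation}\label{eq:coord}
N_0(J)\le\text{the number of coordinates involved in }J.
\end{equation}

\subsection{Type $A_r$}
Here $x$ acts on $V$ by a permutation, so no twisted components occur. If $\nu=0$, then $n(w)\le N_0(K)\le r$. Otherwise let $i$ be a break. For $\l=\mu=\varpi_i$, the number $\Psi(n)$ is an integer at most $\min\{i,r+1-i\}$, so $\varpi_i$ settles by that time. Apply Lemma \ref{lem:sub} and induction on $r$ to the roots orthogonal to $\varpi_i$. We get
$$n(w)\le\min\{i,r+1-i\}+\max\{i-1,r-i\}=r.$$

\subsection{Saving a period in the first block}
Suppose that $x$ acts on $V$ by a permutation in type $A$, or by a signed permutation in types $B,C,D$.

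\begin{lemma}\label{lem:first}
Suppose that the first block has positive slope, has size $m\ge2$, and contains $m-1$ elements of $K$. If $\varpi_m$ settles by time $t$, and $\<\varpi_m,ue_1\>$ takes at most $t$ values for $u\in W_0$, then this block is finished by time $t+m-2$.
\end{lemma}

\begin{proof}
Number the block so that these elements of $K$ have directions $e_i-e_{i+1}$. Then $x$ fixes $e_1,\dots,e_m\in V$, and $\varpi_1,\dots,\varpi_m\in\Lambda$. Call $j$ a \emph{letter $i$} if $\g_j$ has direction $e_i-e_{i+1}$.

Apply Proposition \ref{prop:psi} with $\mu=\varpi_m$ and $\l=e_1$. For $j\ge(t-1)l$ we get $v_je_1=e_{\pi_j(1)}$ with $\pi_j(1)\le m$. By \eqref{eq:mono} and Lemma \ref{lem:cone}(2), $\pi_j(1)$ is non-increasing, and it differs from $i+1$ if $j$ is a letter $i$. For $j\ge tl$, the element $v_j$ induces a permutation $\pi_j$ of the whole block. From then on, a letter $i$ acts by $\pi\mapsto\min\{\pi,(i,i+1)\pi\}$, and all other steps act trivially.

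Choose one letter $i$ in the first period for each $i<m$, and repeat this choice periodically. Let $\delta_i$ be the number of $i'\in[i,m-2]$ such that the chosen letter $i'$ precedes the chosen letter $i'+1$. Select the letter $i$ in the periods $t+\delta_i,\dots,t+\delta_i+i-1$. These periods are all at most $t+m-2$. The selected letters interlace so as to form, up to commutations, the reduced word
$$(m-1,\dots,2,1)(m-1,\dots,2)\cdots(m-1)$$
of $w_0\in S_m$. Those in period $t$ are $m-1,\dots,i_0$, in this order, for some $i_0$. Hence $\pi_{tl}(1)\le i_0$. The largest permutation with this property is the image of $w_0$ under these first letters, and the remaining selected letters send it to $1$. By monotonicity, $\pi_j=1$ for $j\ge(t+m-2)l$.
\end{proof}

\subsection{Type ${}^2A_r$}
Put $R=r+1\ge3$. We must prove that $n(w)\le R$, and that $n(w)\le R-1$ if $R$ is even. Here $x$ acts on $V$ by minus a permutation, it exchanges blocks of opposite slopes, and $w_2\in W$. For a break $i$ let $\l_i=\varpi_i+\varpi_{R-i}=(1^i,0^{R-2i},(-1)^i)$.

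(a) \emph{$\l_i$ settles by time $t_i=\min\{2i,\,2+R-2i\}$.}

Proposition \ref{prop:psi} for $w_2$, applied to $\varpi_i$ and to $\varpi_{R-i}$, gives the bound $2i$. Next apply Proposition \ref{prop:strand}(2) to $w_2$, with $n=1$, $k=0$, $P=\{a;\<a,\l_i\>=-1\}$ and $Q=z\{a;\<a,\l_i\>=1\}$. It shows that $v_{2l}\l_i$ has no entry $1$ among its last $i$ coordinates. Using the coordinates $-e_j$ instead, we see that it has no entry $-1$ among its first $i$ coordinates. So $\<\l_i,\l_i-v_{2l}\l_i\>\le R-2i$, and Proposition \ref{prop:psi} gives (a).

Since $t_i\le N$, no fold of positive slope is active after time $N$. If the middle block has size $m$, it is isolated at time $R-m$ by (a). We have $N_0(K_0)\le m$. Equality requires $m=d(2i+1)$ with $d$ odd, since $x^2$ acts by a permutation. So the middle block is finished by time $N$.

Consider a block $\{i'+1,\dots,i\}$ of positive slope and size $m\ge2$. Let $J$ be the part of $K$ in this block and its opposite. Then $J$ is isolated at time $\max\{t_{i'},t_i\}$, where $t_0=0$, and $N_0(J)\le\sharp J\le2m-2$. So $J$ is finished by time $\max\{2i-2,\,R-2i'\}$, and earlier if $\sharp J<2m-2$. This suffices unless $R$ is even, $i'=0$ and $\sharp J=2m-2$.

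In that case, if $R=2m$ we use Proposition \ref{prop:basis}. If $R>2m$, we apply Lemma \ref{lem:first} to $w_2$ with $t=1+R/2-m\ge2$, and symmetrically to the last block. Then $J$ is finished by time $2(t+m-2)=R-2$.

\subsection{Types $B_r,C_r,D_r,{}^2D_r$: positive slopes}\label{sec:pos}
For a break $i$, put $\epsilon_i=1$ if $\nu_i>\k$ and $\epsilon_i=2$ otherwise.

(a) \emph{$\varpi_i$ settles by time $t_i=\epsilon_i+\min\{i,r-i\}$.}

Let $P=\{a;\<a,\varpi_i\>=-1\}$ and $Q=z(-P)$, so that $p=q=-\nu_i$. Proposition \ref{prop:strand}(2) applies with $(n,k)=(1,0)$ if $\epsilon_i=1$, and with $(n,k)=(2,2\k)$ otherwise. So $v_{\epsilon_il}\varpi_i$ has no entry $-1$ among its first $i$ coordinates. Thus $\Psi(\epsilon_i)\le\min\{i,r-i\}$, and (a) follows from Proposition \ref{prop:psi}.

We have $t_i\le r$ unless $(r,i)=(2,1)$. In that case $\Psi(0)\le2$, so $\varpi_1$ still settles by time $r$. Hence no fold of positive slope is active after time $r$.

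Let $J$ be the part of $K$ in a block $\{i'+1,\dots,i\}$ of positive slope and size $m\ge2$. It is isolated at time $\max\{t_{i'},t_i\}$, where $t_0=0$, and $N_0(J)\le\sharp J$. We have $t_i+m\le r+2-i'$, and $t_{i'}+m\le\epsilon_{i'}+i$ if $i'>0$. So $J$ is finished by time $r$ if $\sharp J\le m-2$.

If $\sharp J=m-1$, then the linear part of $x$ fixes the coordinates of the block, so $\nu_i\in\k+\BZ$. For $i'>0$ this gives $\nu_{i'}>\k$ and $\epsilon_{i'}=1$, and the same inequalities suffice. For $i'=0$ we apply Lemma \ref{lem:first} with $t=2+r-m$. This is allowed because $\<\varpi_m,ue_1\>$ takes three values if $m<r$ and two if $m=r$.

\subsection{Types $B_r,C_r,D_r,{}^2D_r$: the middle block}
Let the middle block have size $m=r-k\ge1$. It remains to show that $K_0$ is finished by time $r$. By \eqref{eq:coord}, this holds if $k=0$, or if $\varpi_k$ settles by time $k$. Assume $k\ge1$.

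Let $\CF$ be the set of strands of positive slope. Suppose that $\CE\setminus\CF$ has a cut. Apply Proposition \ref{prop:strand}(1) with $P=\CE\setminus\CF$ and $Q=z\CF$. As $h(0)\le k$, we get $v_{kl}\CF=\CF$, so $\varpi_k$ settles by time $k$. This covers type $C$.

If $m=1$, then $K_0=\emptyset$ in type $D$. In type $B$ we have $\k=0$, so $K_0$ is finished by time $3\le r$ by \S\ref{sec:pos}(a). From now on we assume that $m\ge2$ and that $\CE\setminus\CF$ has no cut.

There are strands $y_1,\dots,y_m$ such that the middle factor of $C^\nu$ is given by
\begin{align*}
&\{y_1,1-y_1\}>y_2>\cdots>y_m>-y_m&&\text{in type }B,\\
&\{y_1,1-y_1\}>y_2>\cdots>y_{m-1}>\{y_m,-y_m\}&&\text{in type }D.
\end{align*}
For $m=2$ the second line reads $\{y_1,1-y_1\}>\{y_2,-y_2\}$. Under $a\mapsto1-a$ and $a\mapsto a+1$, this extends to a chain containing all strands of slope $0$. The simple roots are the differences across one inequality sign, up to scalars. As there is no cut, each sign contributes an element of $K_0$.

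We may replace $y_1$ by $1-y_1$. In type $D$ we may also replace $y_m$ by $-y_m$, or all $y_i$ by $\frac12-y_{m+1-i}$. The last change shifts the middle strands by a common constant, which does not affect cuts. As $K_0$ is of finite type, we may thus assume that it consists, up to scalars, of the $y_i-y_{i+1}$, together with $y_m$ in type $B$, and possibly $y_{m-1}+y_m$ in type $D$.

Let $\eta\in V$ be the gradient of $y_1-y_m$ if $\sharp K_0=m-1$, and of $y_1$ otherwise. Then $\l=\varpi_k+\eta$ lies in $\Lambda$ and is fixed by $x$. Put $\CF'=\{a\in\CE;\ \<a,\l\>=1\}\supset\CF$ and $v=v_{kl}$.

(a) \emph{We have $v\CF\subset\CF'$ and $\CF\subset v\CF'$.}

We first observe that a set $P$ as in \S\ref{sec:strands} with $p=0$ is slow whenever it omits some strand of slope $0$. If $\CE\setminus\CF$ has a cut, intersect that cut with $P$. Otherwise $K_0$ is as above, so $P$ omits $y_1$, or $\sharp K_0=m-1$ and $P$ omits $-y_m$. There is then a cut just below $1-y_1$, respectively just below $y_m$. This observation applies equally to $w\i$. So Proposition \ref{prop:strand}(1) applies to the pairs
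$$(P,Q)=(\CE\setminus\CF',\ z\CF)\quad\text{and}\quad(P,Q)=\bigl(-\CF,\ z(\CE\setminus(-\CF'))\bigr).$$
In both cases $h(0)\le k$, so $h(k)=0$. This is (a).

Let $e=\sharp(v\CF\setminus\CF)/\BZ$. By (a), $e\le\<\eta,\eta\>\le2$ and $\<\varpi_k,\varpi_k-v\varpi_k\>=e$. So $\varpi_k$ settles by time $k+e$, by Proposition \ref{prop:psi}. We may assume $e>0$.

It suffices to show that $\g_j$ is orthogonal to both $\varpi_k$ and $\eta$ for all active $j>(k+\<\eta,\eta\>)l$. Indeed, $K_0\cap\eta^\perp$ involves at most $m-\<\eta,\eta\>$ coordinates, so Lemma \ref{lem:sub} and \eqref{eq:coord} then give the bound $r$.

If $e=\<\eta,\eta\>$, then $\CF'=\CF\cup v\CF\subset v\CF'$. So $\l$ settles by time $k$, and we are done.

The remaining case is $e=1$ and $\sharp K_0=m-1$. We identify the $y_i$ with their gradients. If $x$ fixes $y_1$, then $N_0(K_0)=m-1$, and $K_0$ is finished by time $(k+1)+(m-1)=r$. Otherwise $x$ exchanges $y_1$ and $-y_m$. By symmetry, assume that $v\CF\setminus\CF$ has gradient $y_1$. The vector $\mu=\varpi_k+y_1$ lies in $\Lambda$, and $\<\mu,v\l\>=k+1$ by (a). This is the largest possible value, so $\<\mu,v_j\l\>=k+1$ for all $j\ge kl$ by \eqref{eq:mono}.

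For $j\ge(k+1)l$, the element $v_j$ fixes $\varpi_k$ and permutes $y_1,\dots,y_m$. Hence it fixes $y_1$. So $\g_j\perp y_1$ for all active $j>(k+1)l$. If $j>(k+2)l$ is active, then so is $j-l$, and $\g_j=x\g_{j-l}$ is also orthogonal to $y_m$. Thus $\g_j\perp\eta$, as required. This proves Theorem \ref{thm:comb} in the classical types.

\section{The exceptional types and the main theorems}

\subsection{The exceptional types}\label{sec:exc}
If $\nu=0$, then $n(w)\le N_0(K)$, where $K$ is a $\t$-stable proper subdiagram of the affine diagram. Inspecting the diagrams gives $N_0(K)\le N_0$. Assume $\nu\ne0$.

Let $\omega_i$ be a fundamental coweight in the closed facet of $\nu$. For $u\in W_0$, the number $\<\omega_i,\omega_i-u\omega_i\>$ is a fixed multiple of the coefficient of the $i$-th simple coroot in $\omega_i-u\omega_i$. This coefficient is an integer between $0$ and $2c_i$, where $c_i$ is the $i$-th diagonal entry of the inverse Cartan matrix. Put $t_i=\lfloor2c_i\rfloor$. If $x^d$ fixes $\omega_i$, then Proposition \ref{prop:psi} for $w_d$ shows that $\omega_i$ settles by time $dt_i$.

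In types $G_2$ and ${}^3D_4$, the root directions orthogonal to $\nu$ form at most one $x$-orbit of components, each of type $A_1$. So either Proposition \ref{prop:basis} applies, or $\nu$ is singular and $K=\emptyset$. In the latter case nothing is active once $\nu$ has settled. In type $G_2$, $\<\nu,u\nu\>$ takes four values, so $n(w)\le3$. In type ${}^3D_4$ we have $dt_i=4$ for the central node and $dt_i=6$ for the others, so $n(w)\le6$.

In types $F_4,E_6,E_7,E_8$, the linear part of $x$ lies in the Weyl group of $\omega_i^\perp$. Lemma \ref{lem:sub} gives $n(w)\le t_i+N_i$, where $N_i$ is the bound already proved for that subsystem. In Bourbaki's numbering:
$$\begin{array}{c|l|l|c}
 & t_i & N_i & \max(t_i+N_i)\\ \hline
F_4 & 4,12,12,4 & 3,2,2,3 & 14\\
E_6 & 2,4,6,12,6,2 & 5,5,4,2,4,5 & 14\\
E_7 & 4,7,12,24,15,8,3 & 6,6,5,3,4,5,14 & 27\\
E_8 & 8,16,28,60,40,24,12,4 & 7,7,6,4,4,5,14,27 & 64
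\end{array}$$
In type ${}^2E_6$ we remove one of the orbits $\{2\}$, $\{4\}$, $\{1,6\}$, $\{3,5\}$. The resulting bounds are $4+5$, $12+4$, $4+4$ and $12+2$. This completes the proof of Theorem \ref{thm:comb}.

\subsection{Proof of Theorem \ref{main}}
Write $w=u\omega\in\tW$ with $u\in W_\aff$ and $\ell(\omega)=0$. Let $\t$ be the diagram automorphism $\mathrm{Ad}(\omega)\circ\s$ of $W=W_\aff$. The bijection $u'\omega\mapsto u'\t$ from $W\omega$ to $W\t\subset\hW$ preserves lengths and the Bruhat order, and it matches $\s$-straight elements with straight elements. Put $\hat w=u\t$. Then $\ell(w^{\ast_\s,n})=\ell(\hat w_n)$, and the element in Theorem \ref{main} corresponds to $\hat w_n\i\hat w_{n+1}$.

By Theorem \ref{thm:comb}, for $n\ge N$ this is the straight element $x\le\hat w$ of \S\ref{sec:cross}, and $\ell(x)=\ell(\hat w_{n+1})-\ell(\hat w_n)$. If $y\le\hat w$ is straight, then $y^k\le\hat w_k$. So $k\ell(y)\le k\ell(x)+O(1)$, and $\ell(y)\le\ell(x)$. The theorem now follows from \S\ref{sec:generic}(a).\qed

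\subsection{Proof of Theorem \ref{sharp}}
The Newton point of $b_w$ is conjugate to $\nu$ modulo the center. So the second assertion follows from Proposition \ref{prop:basis} and the case $\nu=0$ treated above.

For the first assertion, take $\bG$ unramified, and let $w$ be a twisted Coxeter element of a $\s$-stable copy of $W_0$. Its twisted Demazure powers increase strictly until they reach $w_0$, and $\dim X_w(b_w)=\ell(w)$. So \eqref{eq:main} holds only if $w^{\ast_\s,n}=w_0$, which requires $n\ge\ell(w_0)/\ell(w)$. This quotient equals $N_0$ in types ${}^2A_r$, $B_r$, $C_r$, ${}^2D_r$, ${}^3D_4$, $G_2$, $F_4$, ${}^2E_6$, $E_7$ and $E_8$. In type $A_r$ take $w=s_1\cdots s_r$. The element $s_r\cdots s_1\le w_0$ is not a subword of $r-1$ copies of $s_1\cdots s_r$, so $w^{\ast_\s,r-1}\ne w_0$.\qed

\end{document}
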